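\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\nrp}{NRP}

\title{Nilcycles and strictly ergodic distal models:\\ a short proof of the Gutman--Lian theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Nilcycles} were introduced by Gutman and Lian in their approach to the Host--Kra factors. Their main theorem says that an ergodic abelian group extension of a distal $(2k+2)$-cube uniquely ergodic system, if it has a nilcycle of degree $k$, has a strictly ergodic distal model which is a topological group extension and a fibration of order at most $k$. We give a short proof. The nilcycle singles out an algebra of functions on the extension, and the model is the support of the joint law of countably many of them. The proof uses only one of the three nilcycle axioms and applies to every countable abelian acting group.
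\end{abstract}

\tableofcontents

\section{Introduction.}

The \emph{nonconventional averages}
\[
\frac1N\sum_{n=0}^{N-1}f_1(T^nx)f_2(T^{2n}x)\cdots f_k(T^{kn}x)
\]
go back to Furstenberg's work on Szemer\'edi's theorem \cite{F77}. Their convergence in $L^2$ was established by Host and Kra \cite{HK05} and by Ziegler \cite{Z07}. The deep part of \cite{HK05} is a structure theorem: the factors $Z_k$ of an ergodic system which govern such averages are inverse limits of nilsystems.

Gutman and Lian \cite{GL} found a route to this theorem through topological dynamics. The map $Z_k\to Z_{k-1}$ is a measurable extension by a compact abelian group $A$. They realize it as a topological extension in which cubes complete uniquely, and then apply a theorem of Gutman, Manners and Varj\'u \cite{GMV} from the theory of \emph{nilspaces} of Antol\'in Camarena and Szegedy \cite{ACS}. The first step is their main theorem. Its key hypothesis is the existence of a \emph{nilcycle}, a function $\rho$ on the $(k+1)$-cubes of the base which records the alternating sum of the $A$-coordinates along a typical cube of the extension. The purpose of this article is to give a short proof of that theorem.

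In \cite{GL} one first constructs the \emph{points} of the model. Let $\rho_x$ be the restriction of $\rho$ to the cubes with first vertex $x$. The model is the closure of a set of functions $-\rho_x+a$ in a \emph{function bundle}. One must then prove that this closure is compact, that the action extends to it continuously, and that unique completion survives the passage to the limit. These three arguments take up most of \cite[Section 4]{GL}.

We construct the \emph{continuous functions} first. Call a bounded function of a cube $c$ \emph{regular} if continuous functions approximate it in conditional mean, uniformly in the first vertex $c_{\vec0}$. For a character $\chi$ of $A$, we admit $F(x,a)=\phi(x)\chi(a)$ as a continuous function on the model when
\[
c\longmapsto F(c_{\vec0},\rho(c))\quad\text{is regular.}
\]
This condition is visibly stable under products, and for trivial $\chi$ it says that $\phi$ is continuous. Three further facts are needed: the condition is invariant under the dynamics, it has a nonzero solution for each $\chi$, and the alternating product of a solution along a cube is a continuous function of the cube below. Each takes a few lines (Proposition \ref{prop:key}). We then use countably many solutions as coordinates. The model is a closed subset of a product of the base with discs, on which the group acts by shifting coordinates, so compactness and continuity of the action are automatic. Unique completion is read off from the third fact.

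Apart from textbook material we quote one result, Glasner's theorem that distal extensions have relatively invariant measures \cite{G75}. It does not involve cubes, and it plays the same role in \cite{GL}. We need neither the results on function bundles from \cite{C} nor the fibration theorems for distal systems from \cite{GGY,GLi}, on which \cite{GL} also relies.

Other constructions of models are known. Candela and Szegedy \cite{CS} obtain nilspace models for the Host--Kra factors from their theory of cubic couplings, and Ackelsberg, Jamneshan and Shalom \cite{AJS} prove that minimal systems of finite order are uniquely ergodic for all countable abelian groups. Those results concern systems of finite order, whereas the base below need not have finite order, and we do not use them. Here is the theorem, which is \cite[Theorem 1.1]{GL} when $G$ is finitely generated.

\begin{thm}[Main Theorem]\label{thm:main}
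Let $G$ be a countable abelian group, let $A$ be a compact metrizable abelian group with Haar measure $m_A$, and let
\[
\pi:Y=(X\times A,\ \nu=\mu\times m_A,\ G)\longrightarrow(X,\mu,G)
\]
be a measurable group extension. Assume that:
\begin{enumerate}
\item $Y$ is ergodic, and $(X,G)$ is distal and $(2k+2)$-cube uniquely ergodic;
\item the extension has a nilcycle $\rho:C_G^{k+1}(X)\to A$ of degree $k$.
\end{enumerate}
Then there is a topological model $\hat\pi:(M,G)\to(X,G)$ for $\pi$ in which $(M,G)$ is strictly ergodic and distal, and $\hat\pi$ is both a topological group extension by $A$ and a fibration of order at most $k$. In particular $\nrp_G^{[k]}(M\to X)$ is the diagonal of $M$.
\end{thm}

\begin{rem}\label{rem:terms}
\leavevmode
\begin{enumerate}
\item The terms are those of \cite{GL}. They are recalled in Section \ref{sec:prelim} and Definition \ref{def:nilcycle}.
\item Order at most $k$ refers to uniqueness for cubes of dimension $k+1$, which is what is proved in \cite[\S4.3.4]{GL}. The dimension $k$ in the definition in \cite[\S2.5]{GL} is a misprint: with it the theorem would fail for $k=1$ and an irrational rotation over a point.
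\item The nilcycle enters only through Equation \eqref{eq:N}. Thus the verification of cube invariance and glueing can be omitted from the application to the Host--Kra factors in \cite[Section 5]{GL}.
\end{enumerate}
\end{rem}

\subsection*{Acknowledgements.}
Several ideas are borrowed. The tricube, and its use to pass from measurability to continuity, are due to Antol\'in Camarena and Szegedy \cite{ACS}; see also \cite{C}. Combining it with cube unique ergodicity and Glasner's theorem is the idea of \cite{GL}. Corollary \ref{cor:cont} and Lemmas \ref{lem:indep} and \ref{lem:rho} are versions of statements in \cite[Section 3]{GL}, proved again here. Regular functions are an elementary substitute for continuous sections of the function bundles in those papers. The functions produced in Proposition \ref{prop:key}(3) are relatives of the dual functions of \cite{HK05}, which are tied to topology in \cite{HKM} and \cite{CS}. Obtaining a model from an invariant algebra is classical, and is done for distal systems in \cite{EK}. The unique ergodicity argument in Proposition \ref{prop:model} goes back to Furstenberg \cite{F61}. Proposition \ref{prop:fib} is a special case of a theorem in \cite{GLi}; its proof here imitates Moore's proof that simplicial groups are Kan complexes.

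\section{Preliminaries.}\label{sec:prelim}

\subsection{Systems, extensions and models.}\label{subsec:systems}

A \textbf{system} $(Z,\Gamma)$ is an action of a countable abelian group $\Gamma$, written additively, by homeomorphisms of a compact metric space $Z$. A \textbf{factor map} $(Z,\Gamma)\to(W,\Gamma')$ is a continuous surjection which intertwines the actions along an epimorphism $\Gamma\to\Gamma'$. A system is \textbf{distal} if $\inf_\gamma\operatorname{dist}(\gamma z,\gamma z')>0$ whenever $z\ne z'$. It is \textbf{strictly ergodic} if it is minimal and has exactly one invariant probability measure. This measure, denoted $\mu_Z$, is then ergodic and has full support.

Every system has an invariant probability measure, and every orbit closure in a distal system is minimal \cite[Chapter 5]{A}. Hence a uniquely ergodic system is minimal if it is distal, and also if its measure has full support.

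In the measurable group extension $Y$ the action is $g(x,a)=(gx,a+\beta(g,x))$, where $\beta:G\times X\to A$ is Borel and $\beta(g+h,x)=\beta(g,hx)+\beta(h,x)$ almost everywhere. After setting $\beta=0$ on an invariant Borel null set, we may assume that this identity holds everywhere. Translation by $A$ in the second coordinate preserves $\nu$ and commutes with $G$.

A factor map $\hat\pi:(M,G)\to(X,G)$ is a \textbf{topological group extension} by $A$ if its fibres are the orbits of a free continuous action $m\mapsto m+a$ of $A$ commuting with $G$. It is a \textbf{topological model} for $\pi$ if there are an invariant measure $\hat\nu$ on $M$ and an isomorphism of measure-preserving systems $\iota:(Y,\nu,G)\to(M,\hat\nu,G)$ with $\hat\pi\circ\iota=\pi$.

\subsection{Conditional expectation in distal systems.}

For a measure-preserving map $p:Z\to W$ and $\Phi\in L^1(Z)$, we regard the conditional expectation $\E(\Phi\mid p)$ as a function on $W$. It is characterized by $\int\E(\Phi\mid p)f=\int\Phi\cdot(f\circ p)$ for $f\in L^\infty(W)$. An element of $L^\infty$ is called continuous if it has a continuous representative. When the measure has full support, that representative is unique, and the continuous elements form a closed subspace of $L^\infty$.

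\begin{thm}[Glasner {\cite[Proposition 3.8]{G75}}]\label{thm:rim}
Let $p:(Z,\Gamma)\to(W,\Gamma)$ be a $\Gamma$-equivariant factor map, with $Z$ minimal and distal. There is a weak-$*$ continuous family $(\lambda_w)_{w\in W}$ of probability measures on $Z$ such that $\lambda_w(p^{-1}(w))=1$ and $\gamma_*\lambda_w=\lambda_{\gamma w}$ for all $w\in W$, $\gamma\in\Gamma$.
\end{thm}

\begin{cor}\label{cor:cont}
Let $p:(Z,\Gamma)\to(W,\Gamma')$ be a factor map, with $Z$ strictly ergodic and distal. Then $W$ is strictly ergodic, $p_*\mu_Z=\mu_W$, and $\E(H\mid p)$ is continuous for every $H\in C(Z)$.
\end{cor}

\begin{proof}
Let $\Gamma$ act on the minimal system $W$ through $\Gamma'$, and take $(\lambda_w)$ from Theorem \ref{thm:rim}. If $\eta$ is an invariant probability measure on $W$, then $\int\lambda_w\,d\eta(w)$ is invariant, so it equals $\mu_Z$. Thus $\eta=p_*\mu_Z$ and $\E(H\mid p)(w)=\int H\,d\lambda_w$.
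\end{proof}

\subsection{Dynamical cubes and fibrations.}\label{subsec:cubes}

Put $[n]=\{0,1\}^n$ and $|v|=v_1+\dots+v_n$ for $v\in[n]$. For a set $S$, elements of $S^{[n]}$ are called configurations, and $s^{[n]}$ is the constant one with value $s$. We write $\p_v(c)=c_v$ and $\p_0=\p_{\vec0}$. Maps and actions are applied to configurations vertex by vertex. The \textbf{Host--Kra cube group} $\HK^n(G)\le G^{[n]}$ consists of the configurations
\[
\langle g;h\rangle=(g+v\cdot h)_{v\in[n]},\qquad g\in G,\ h\in G^n .
\]
The set of \textbf{$n$-cubes} of a system $(Z,G)$ is
\[
C_G^n(Z)=\overline{\{\bg z^{[n]}:\bg\in\HK^n(G),\ z\in Z\}},
\]
and $Z$ is \textbf{$n$-cube uniquely ergodic} if $(C^n_G(Z),\HK^n(G))$ is uniquely ergodic.

If $Z$ is distal, so is $C^n_G(Z)$. If $Z$ is also minimal, then $C^n_G(Z)$ is the orbit closure of any constant configuration, and is therefore minimal. A factor map of $G$-systems sends the set of $n$-cubes onto the set of $n$-cubes. If $\sigma:[m]\to[n]$ extends to an affine map $\Z^m\to\Z^n$, then $c\mapsto c\circ\sigma$ sends $\HK^n(G)$ into $\HK^m(G)$, and hence $C_G^n(Z)$ into $C^m_G(Z)$. When the first of these two maps is onto, the second is a factor map.

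An \textbf{$n$-corner} in a system $M$ is a map $[n]\setminus\{\vec1\}\to M$ whose restriction to each face $\{v_i=0\}$ is an $(n-1)$-cube. A factor map $\hat\pi:M\to X$ is a \textbf{fibration} if, for all $n\ge1$ and $c\in C^n_G(X)$, every $n$-corner lying over the restriction of $c$ extends to an $n$-cube lying over $c$. It has \textbf{order at most $k$} if the extension is unique for $n=k+1$. Finally, $\nrp_G^{[k]}(M\to X)$ is the set of pairs $(m,m')$ with $\hat\pi(m)=\hat\pi(m')$ for which the configuration equal to $m'$ at $\vec0$ and to $m$ elsewhere is a $(k+1)$-cube.

\subsection{The Host--Kra measures.}

The measures $\nu^{[n]}$ on $Y^{[n]}$ are defined by $\nu^{[0]}=\nu$ and
\[
\int F\otimes F'\,d\nu^{[n+1]}=\int\E(F\mid\mathcal I_n)\,\E(F'\mid\mathcal I_n)\,d\nu^{[n]},
\]
where $\mathcal I_n$ is the $\sigma$-algebra of sets invariant under all $g^{[n]}$, $g\in G$ \cite{HK05}. By induction, $\nu^{[n]}$ has marginal $\nu$ at every vertex and is $\HK^n(G)$-invariant. Taking $F=F'=1_{U^{[n]}}$ and using the Cauchy--Schwarz inequality, one also gets by induction
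\begin{equation}\label{eq:pos}
\nu^{[n]}(U^{[n]})\ge\nu(U)^{2^n}\qquad\text{for Borel }U\subset Y.
\end{equation}

\section{Nilcycles and regular functions.}

From now on we work under the hypotheses of Theorem \ref{thm:main} and write
\[
d=k+1,\qquad Q=C_G^d(X),\qquad T=C^{2d}_G(X).
\]
The system $T$ is distal and uniquely ergodic, hence strictly ergodic.

\subsection{The tricube maps.}

Identify $[2d]$ with $[d]\times[d]$. For $v,w\in[d]$ let $v\setminus w$ be the vertex with coordinates $v_i(1-w_i)$. From a configuration $t$ indexed by $[2d]$ we form configurations $\omega(t)$ and $\psi_v(t)$ indexed by $[d]$:
\[
\omega(t)_w=t_{(w,\vec0)},\qquad \psi_v(t)_w=t_{(v\setminus w,\,w)} .
\]
One may picture $\omega(t)$ as a large cube cut into the $2^d$ small cubes $\psi_v(t)$. The small cube $\psi_v(t)$ starts at the vertex $v$ of the large one, that is, $\p_0\circ\psi_v=\p_v\circ\omega$. For $g\in G$ and $h,u\in G^d$,
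\begin{equation}\label{eq:group}
\omega\langle g;h,u\rangle=\langle g;h\rangle,\qquad
\psi_v\langle g;h,u\rangle=\langle g+v\cdot h;\ (u_i-v_ih_i)_{i}\rangle .
\end{equation}
Both homomorphisms map $\HK^{2d}(G)$ onto $\HK^d(G)$. So $\omega,\psi_v:T\to Q$ are factor maps, as are the $\p_v:Q\to X$. By Corollary \ref{cor:cont}, the distal systems $Q$ and $X$ are strictly ergodic, $\mu_X=\mu$, and all these maps preserve measure.

\begin{lem}\label{lem:indep}
Let $f\in L^1(X)$ and $\Phi\in L^1(Q)$. Then
\begin{enumerate}
\item $\E(f\circ\p_v\mid\p_0)=\int f\,d\mu$ for $v\ne\vec0$;
\item $\E(\Phi\circ\psi_v\mid\omega)=\E(\Phi\mid\p_0)\circ\p_v$ for every $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $g\in G$ there is $\bg\in\HK^d(G)$ with $\bg_{\vec0}=g$ and $\bg_v=0$. It fixes $f\circ\p_v$, so $g$ fixes $\E(f\circ\p_v\mid\p_0)$. By ergodicity this function is constant.

(2) By density we may take $\Phi$ continuous. Then $K=\E(\Phi\circ\psi_v\mid\omega)$ is continuous by Corollary \ref{cor:cont}. Let $\bg=\langle g;h\rangle$ satisfy $\bg_v=0$. By \eqref{eq:group}, the element $\langle g;h,(v_ih_i)_i\rangle$ is sent to $\bg$ by $\omega$ and to $0$ by $\psi_v$. It therefore fixes $\Phi\circ\psi_v$, and so $\bg$ fixes $K$. The cubes $\bg x^{[d]}$ with $\bg_v=0$ and $x\in X$ are dense in $Q$. Hence $K=\kappa\circ\p_v$, where $\kappa(x)=K(x^{[d]})$. For $f\in L^\infty(X)$, the relation $\p_v\circ\omega=\p_0\circ\psi_v$ gives
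\[
\int\kappa f\,d\mu=\int(\Phi\circ\psi_v)\,(f\circ\p_v\circ\omega)\,d\mu_T=\int\Phi\cdot(f\circ\p_0)\,d\mu_Q .
\]
Thus $\kappa=\E(\Phi\mid\p_0)$.
\end{proof}

\subsection{Two identities for nilcycles.}

For $\ba\in A^{[d]}$ put $\theta(\ba)=\sum_v(-1)^{|v|}\ba_v$. We identify $Y^{[d]}$ with $X^{[d]}\times A^{[d]}$.

\begin{defn}[\cite{GL}]\label{def:nilcycle}
A \textbf{nilcycle of degree $k$} is a Borel map $\rho:Q\to A$ with three properties. The first two, which we shall not use, say that almost everywhere $\rho$ is invariant up to the appropriate sign under the symmetries of the cube, and additive under glueing along a face. The third says that $\nu^{[d]}$ disintegrates over $(Q,\mu_Q)$ into the Haar measures of cosets $\ba_c+L$, where $L$ is a closed subgroup of $\ker\theta$ and $c\mapsto\ba_c$ is a Borel map with $\theta(\ba_c)=\rho(c)$.
\end{defn}

By the third property, $\nu^{[d]}$ projects to $\mu_Q$ and
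\begin{equation}\label{eq:N}
\theta(\ba)=\rho(c)\qquad\text{for $\nu^{[d]}$-a.e. }(c,\ba).
\end{equation}

\begin{lem}\label{lem:rho}
For every $\bg\in\HK^d(G)$,
\begin{equation}\label{eq:cob}
\rho(\bg c)=\rho(c)+\sum_{v\in[d]}(-1)^{|v|}\beta(\bg_v,c_v)\qquad\text{for $\mu_Q$-a.e. }c.
\end{equation}
Moreover, there is a constant $a_0\in A$ such that
\begin{equation}\label{eq:tri}
\rho(\omega(t))=a_0+\sum_{v\in[d]}(-1)^{|v|}\rho(\psi_v(t))\qquad\text{for $\mu_T$-a.e. }t.
\end{equation}
\end{lem}

\begin{proof}
As $\nu^{[d]}$ is invariant, \eqref{eq:N} holds almost surely both at $(c,\ba)$ and at $\bg(c,\ba)$. Subtracting gives \eqref{eq:cob}. Next, every $\bb\in A^{[2d]}$ satisfies
\begin{equation}\label{eq:cancel}
\sum_v(-1)^{|v|}\theta(\psi_v(\bb))=\sum_w(-1)^{|w|}\sum_v(-1)^{|v|}\bb_{(v\setminus w,\,w)}=\theta(\omega(\bb)),
\end{equation}
because if $w_i=1$ for some $i$, the terms of the inner sum cancel in pairs on changing $v_i$. Let $\delta=\rho\circ\omega-\sum_v(-1)^{|v|}\rho\circ\psi_v$ and $\bg\in\HK^{2d}(G)$. Apply \eqref{eq:cob} to each term of $\delta(\bg t)$, and then \eqref{eq:cancel} to $\bb=(\beta(\bg_s,t_s))_{s\in[2d]}$. This yields $\delta(\bg t)=\delta(t)$ almost everywhere. Since $\mu_T$ is ergodic, $\delta$ is constant.
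\end{proof}

\subsection{Regular functions.}

\begin{defn}\label{def:reg}
Let $p:Z\to W$ be a factor map between strictly ergodic distal systems. A function $\Phi\in L^\infty(Z)$ is \textbf{$p$-regular} if for every $\epsilon>0$ there is $H\in C(Z)$ with
\[
\E\bigl(|\Phi-H|\bigm| p\bigr)\le\epsilon\quad\text{almost everywhere on }W.
\]
We denote the set of $p$-regular functions by $\Reg(p)$.
\end{defn}

\begin{lem}\label{lem:reg}
Let $q:Z'\to Z$ and $p:Z\to W$ be factor maps between strictly ergodic distal systems.
\begin{enumerate}
\item $\Reg(p)$ is an algebra containing $C(Z)$. It is stable under complex conjugation and under the acting group.
\item If $\Phi\in\Reg(p)$, then $\E(\Phi\mid p)$ is continuous.
\item If $\Phi\in\Reg(p\circ q)$, then $\E(\Phi\mid q)\in\Reg(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) only products need comment. Use
\[
|\Phi\Phi'-HH'|\le\|\Phi'\|_\infty|\Phi-H|+\|H\|_\infty|\Phi'-H'|,
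\]
choosing first $H$ and then $H'$. In (2), $\E(\Phi\mid p)$ is an $L^\infty$-limit of functions $\E(H\mid p)$, and these are continuous by Corollary \ref{cor:cont}. In (3), $\E(H\mid q)$ is likewise continuous for $H\in C(Z')$, and
\[
\E\bigl(|\E(\Phi\mid q)-\E(H\mid q)|\bigm|p\bigr)\le\E\bigl(|\Phi-H|\bigm|p\circ q\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:supply}
Let $v\in[d]$.
\begin{enumerate}
\item If $v\ne\vec0$ and $f\in L^\infty(X)$, then $f\circ\p_v\in\Reg(\p_0)$.
\item If $v\ne\vec0$ and $\Phi\in L^\infty(Q)$, then $\Phi\circ\psi_v\in\Reg(\p_0\circ\omega)$.
\item If $\Phi\in\Reg(\p_0)$, then $\Phi\circ\psi_v\in\Reg(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
For continuous $H$, Lemma \ref{lem:indep} gives, in the three cases,
\begin{align*}
\E\bigl(|f-H|\circ\p_v\bigm|\p_0\bigr)&=\|f-H\|_1,\\
\E\bigl(|\Phi-H|\circ\psi_v\bigm|\p_0\circ\omega\bigr)&=\|\Phi-H\|_1,\\
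\E\bigl(|\Phi-H|\circ\psi_v\bigm|\omega\bigr)&=\E\bigl(|\Phi-H|\bigm|\p_0\bigr)\circ\p_v .
\end{align*}
(The second line follows from the third by conditioning on $\p_0$.) The first two right-hand sides can be made small because continuous functions are dense in $L^1$. The third can be made uniformly small by the assumption on $\Phi$.
\end{proof}

\section{Proof of the main theorem.}

\subsection{The functions which will be continuous.}

Let $\hat A$ be the character group of $A$. It is countable, as $A$ is metrizable. For a complex number or function $z$, let $z^{(v)}$ be $z$ if $|v|$ is even and $\bar z$ if $|v|$ is odd.

\begin{defn}\label{def:B}
For $\chi\in\hat A$, let $\B_\chi$ be the set of functions $F(x,a)=\phi(x)\chi(a)$ on $Y$, with $\phi$ bounded and Borel, for which
\[
\widetilde F(c):=F(c_{\vec0},\rho(c))=\phi(c_{\vec0})\,\chi(\rho(c))
\]
is a $\p_0$-regular function on $Q$.
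\end{defn}

\begin{prop}\label{prop:key}
Let $\chi,\chi'\in\hat A$.
\begin{enumerate}
\item $\B_\chi\B_{\chi'}\subset\B_{\chi\chi'}$, and conjugation maps $\B_\chi$ to $\B_{\bar\chi}$. The set $\B_1$ contains the constants, and each of its elements is almost everywhere equal to $f\circ\pi$ for some $f\in C(X)$.
\item If $F\in\B_\chi$ and $g\in G$, then $F\circ g\in\B_\chi$.
\item $\B_\chi$ contains a function which is not almost everywhere zero.
\item For every $F\in\B_\chi$ there is $K\in C(Q)$ such that
\[
\prod_{v\in[d]}F(c_v,\ba_v)^{(v)}=K(c)\qquad\text{for $\nu^{[d]}$-a.e. }(c,\ba).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use throughout that regular functions form an algebra with the properties in Lemma \ref{lem:reg}(1).

(1) The map $F\mapsto\widetilde F$ respects products, conjugation and constants. If $F=\phi\circ\pi\in\B_1$, then $\phi=\E(\widetilde F\mid\p_0)$, which is continuous by Lemma \ref{lem:reg}(2).

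(2) We have $(F\circ g)(x,a)=\phi(gx)\chi(\beta(g,x))\chi(a)$. So by \eqref{eq:cob},
\[
\widetilde{F\circ g}\,(c)=\widetilde F(g^{[d]}c)\prod_{v\ne\vec0}\bar\chi(\beta(g,c_v))^{(v)}
\]
almost everywhere. The first factor is $\p_0$-regular because $\widetilde F$ is, and the others are $\p_0$-regular by Lemma \ref{lem:supply}(1).

(3) Put $R=\chi\circ\rho$. As $|R|=1$, there is $H\in C(Q)$ with $\int H\bar R\,d\mu_Q\ne0$. Then $\phi=\E(H\bar R\mid\p_0)$ is bounded and has nonzero integral. By \eqref{eq:tri},
\[
(R\circ\omega)\cdot\bigl((H\bar R)\circ\psi_{\vec0}\bigr)=\chi(a_0)\,(H\circ\psi_{\vec0})\prod_{v\ne\vec0}(R\circ\psi_v)^{(v)} .
\]
The right-hand side lies in $\Reg(\p_0\circ\omega)$ by Lemma \ref{lem:supply}(2). By Lemma \ref{lem:indep}(2), the conditional expectation of the left-hand side given $\omega$ is $R\cdot(\phi\circ\p_0)$. By Lemma \ref{lem:reg}(3) this function is $\p_0$-regular. In other words, $\phi(x)\chi(a)$ belongs to $\B_\chi$.

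(4) Let $F(x,a)=\phi(x)\chi(a)$ and put $K(c)=\chi(\rho(c))\prod_v\phi(c_v)^{(v)}$. The required identity holds by \eqref{eq:N}, and it remains to find a continuous representative of $K$. By \eqref{eq:tri} and $\p_v\circ\omega=\p_0\circ\psi_v$,
\[
K\circ\omega=\chi(a_0)\prod_{v\in[d]}(\widetilde F\circ\psi_v)^{(v)} .
\]
The right-hand side lies in $\Reg(\omega)$ by Lemma \ref{lem:supply}(3). So $K=\E(K\circ\omega\mid\omega)$ is continuous by Lemma \ref{lem:reg}(2).
\end{proof}

\subsection{The space $M$ is a strictly ergodic distal model.}\label{subsec:M}

For each $\chi\in\hat A$, use Proposition \ref{prop:key}(3) to choose $F_\chi\in\B_\chi$ which is not almost everywhere zero, scaled so that $|F_\chi|\le1$. Let $\mathbb D$ be the closed unit disc. On the compact metrizable space $X\times\mathbb D^{\hat A\times G}$ define commuting continuous actions of $G$ and $A$ by
\[
h\bigl(x,(z_{\chi,g})\bigr)=\bigl(hx,(z_{\chi,g+h})\bigr),\qquad
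\bigl(x,(z_{\chi,g})\bigr)+a=\bigl(x,(\chi(a)z_{\chi,g})\bigr).
\]
The Borel map
\[
\iota:Y\to X\times\mathbb D^{\hat A\times G},\qquad\iota(y)=\bigl(\pi(y),(F_\chi(gy))_{\chi,g}\bigr)
\]
is equivariant for both actions. Define
\[
\hat\nu=\iota_*\nu,\qquad M=\operatorname{supp}\hat\nu,
\]
and let $\hat\pi:M\to X$ be the first projection. Both $\hat\nu$ and $M$ are invariant under $G$ and $A$, and $\hat\nu$ is ergodic for $G$. The map $\hat\pi$ is onto because $\mu$ has full support. We regard the coordinates $z_{\chi,g}$ as continuous functions on $M$. None of them vanishes identically.

\begin{lem}\label{lem:orbits}
The fibres of $\hat\pi$ are the $A$-orbits in $M$.
\end{lem}

\begin{proof}
Let $P$ be a monomial in the coordinates $z_{\chi,g}$ and their conjugates. There is $\xi\in\hat A$ such that $P(m+a)=\xi(a)P(m)$ and, by Proposition \ref{prop:key}(1) and (2), $P\circ\iota\in\B_\xi$. If $\xi\ne1$, then $\int_AP(m+a)\,da=0$. If $\xi=1$, then $P=f\circ\hat\pi$ for some $f\in C(X)$; this holds $\hat\nu$-almost everywhere by Proposition \ref{prop:key}(1), hence on all of $M$. In both cases $\int_AP(m+a)\,da$ depends only on $\hat\pi(m)$.

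Now let $\hat\pi(m)=\hat\pi(m')$. By the Stone--Weierstrass theorem, the images of $m_A$ under $a\mapsto m+a$ and $a\mapsto m'+a$ coincide. So do their supports $m+A$ and $m'+A$.
\end{proof}

\begin{prop}\label{prop:model}
The system $(M,G)$ is strictly ergodic and distal. The map $\hat\pi$ is a topological group extension by $A$ and a topological model for $\pi$.
\end{prop}

\begin{proof}
\emph{Strict ergodicity.} Let $\eta$ be a $G$-invariant probability measure on $M$. It projects to $\mu$. By Lemma \ref{lem:orbits}, the $A$-average of a continuous function on $M$ descends to a continuous function on $X$, so an $A$-invariant measure on $M$ is determined by its projection. Hence $\int_Aa_*\eta\,da=\hat\nu$. The measures $a_*\eta$ are $G$-invariant and $\hat\nu$ is ergodic, so $a_*\eta=\hat\nu$ for almost every $a$. As $\hat\nu$ is $A$-invariant, $\eta=\hat\nu$. Since $\hat\nu$ has full support, $M$ is also minimal.

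\emph{Freeness.} Let $a\ne0$. Its fixed points form a closed $G$-invariant subset of $M$. If $\chi(a)\ne1$, then $z_{\chi,0}$ vanishes on this subset, which is therefore proper, and so empty. With Lemma \ref{lem:orbits}, this shows that $\hat\pi$ is a topological group extension.

\emph{Distality.} Points in different fibres stay apart because $X$ is distal. Points $m$ and $m+a$ with $a\ne0$ stay at distance at least $\min_{m'\in M}\operatorname{dist}(m',m'+a)>0$.

\emph{Isomorphism.} The Borel set $\iota^{-1}(M)$ is invariant and has full measure. If $\iota(x,a)=\iota(x',a')\in M$, then $x=x'$ and $a'-a$ fixes this point, so $a=a'$. Thus $\iota$ is injective on $\iota^{-1}(M)$. By the Lusin--Souslin theorem it is a Borel isomorphism from this set onto an invariant Borel set of full $\hat\nu$-measure. Finally, $\hat\pi\circ\iota=\pi$.
\end{proof}

\subsection{Corners in $M$ can be completed.}

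\begin{lem}\label{lem:L}
Let $L_n$ be the group of those $\ba\in A^{[n]}$ with $C_G^n(M)+\ba=C_G^n(M)$. If $\ba\in A^{[n]}$ takes some $n$-cube of $M$ to an $n$-cube, then $\ba\in L_n$.
\end{lem}

\begin{proof}
As $M$ is minimal and distal, $C^n_G(M)$ is a minimal set for $\HK^n(G)$. So is $C^n_G(M)+\ba$, because $\ba$ commutes with $\HK^n(G)$. Two minimal sets which meet are equal.
\end{proof}

\begin{prop}\label{prop:fib}
The map $\hat\pi$ is a fibration.
\end{prop}

\begin{proof}
Let $c\in C^n_G(X)$ and let $\lambda$ be an $n$-corner over $c$. Extend $\lambda$ to $[n]$ by choosing any point above $c_{\vec1}$. Choose a cube $\mm\in C^n_G(M)$ over $c$, and write $\lambda=\mm+\ba$ with $\ba\in A^{[n]}$.

Let $D_i$ act on configurations by composition with the map $[n]\to[n]$ which sets the $i$-th coordinate to $0$. The $D_i$ commute and take cubes to cubes. Each $D_i\lambda$ is a cube, by the definition of a corner. So if $D$ is a nonempty product of the $D_i$, then both $D\mm$ and $D\lambda=D\mm+D\ba$ are cubes, and $D\ba\in L_n$ by Lemma \ref{lem:L}. Expanding the product, we see that
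\[
\bb=\ba-(1-D_1)\cdots(1-D_n)\ba\ \in\ L_n .
\]
The image of $1-D_i$ consists of configurations vanishing on the face $\{v_i=0\}$. Hence $\bb_v=\ba_v$ for all $v\ne\vec1$, and $\mm+\bb$ is a cube over $c$ which completes the given corner.
\end{proof}

\subsection{The completion is unique in dimension $k+1$.}

\begin{prop}\label{prop:order}
Two cubes in $C^d_G(M)$ which lie over the same cube of $X$, and agree outside one vertex $w$, are equal.
\end{prop}

\begin{proof}
Fix $\chi\in\hat A$, write $z=z_{\chi,0}$, and let $K\in C(Q)$ be given by Proposition \ref{prop:key}(4) for $F_\chi$. The conditions
\begin{equation}\label{eq:closed}
\mm\in M^{[d]},\qquad\hat\pi(\mm)\in Q,\qquad\prod_{v\in[d]}z(\mm_v)^{(v)}=K(\hat\pi(\mm))
\end{equation}
define a closed set of full measure for the image of $\nu^{[d]}$ under $\iota$. They therefore hold on the support of this image. The support is $\HK^d(G)$-invariant, and by \eqref{eq:pos} it contains $m^{[d]}$ for every $m\in M$. So \eqref{eq:closed} holds for all $\mm\in C^d_G(M)$.

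The two given cubes differ by some $\ba\in A^{[d]}$ which vanishes outside $w$, and $\ba\in L_d$ by Lemma \ref{lem:L}. Choose $m\in M$ with $z(m)\ne0$. Then $m^{[d]}$ and $m^{[d]}+\ba$ are cubes with the same projection, so \eqref{eq:closed} gives
\[
|z(m)|^{2^d}=\chi(\ba_w)^{(w)}\,|z(m)|^{2^d}.
\]
Thus $\chi(\ba_w)=1$. As $\chi$ was arbitrary, $\ba_w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:model}, $\hat\pi$ is a topological model for $\pi$ and a topological group extension by $A$, and $M$ is strictly ergodic and distal. By Proposition \ref{prop:fib}, and Proposition \ref{prop:order} with $w=\vec1$, it is a fibration of order at most $k$. Proposition \ref{prop:order} with $w=\vec0$ and one of the two cubes constant shows that $\nrp_G^{[k]}(M\to X)$ is the diagonal.
\end{proof}

\section*{Glossary}

\begin{tabular}{ll}
$d,\ Q,\ T$ & $k+1$, $C^d_G(X)$, $C^{2d}_G(X)$.\\
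$\p_v:Q\to X$ & Evaluation at the vertex $v$.\\
$\omega,\psi_v:T\to Q$ & The large cube, and the small cube starting at $v$.\\
$\theta$ & The alternating sum $A^{[d]}\to A$.\\
$z^{(v)}$ & $z$ for even $|v|$, $\bar z$ for odd $|v|$.\\
$\Reg(p)$ & The $p$-regular functions, Definition \ref{def:reg}.\\
$\B_\chi,\ \widetilde F$ & Definition \ref{def:B}.\\
$\iota,\ M,\ \hat\nu,\ z_{\chi,g}$ & Subsection \ref{subsec:M}.
\end{tabular}

\begin{thebibliography}{GMV20}

\bibitem[AJS26]{AJS} E. Ackelsberg, A. Jamneshan and O. Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

\bibitem[ACS10]{ACS} O. Antol\'in Camarena and B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

\bibitem[Aus88]{A} J. Auslander, \emph{Minimal flows and their extensions}, North-Holland, 1988.

\bibitem[Can17]{C} P. Candela, \emph{Notes on compact nilspaces}, Discrete Analysis (2017), arXiv:1605.08940.

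\bibitem[CS23]{CS} P. Candela and B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. 287 (2023), arXiv:1803.08758.

\bibitem[EK23]{EK} N. Edeko and H. Kreidler, \emph{Distal systems in topological dynamics and ergodic theory}, Ergodic Theory Dynam. Systems 43 (2023), arXiv:2202.03456.

\bibitem[Fur61]{F61} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem[Fur77]{F77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem[Gla75]{G75} S. Glasner, \emph{Relatively invariant measures}, Pacific J. Math. 58 (1975), 393--410.

\bibitem[GGY18]{GGY} E. Glasner, Y. Gutman and X. Ye, \emph{Higher order regionally proximal equivalence relations for general minimal group actions}, Adv. Math. 333 (2018), 1004--1041.

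\bibitem[GL23]{GL} Y. Gutman and Z. Lian, \emph{Strictly ergodic distal models and a new approach to the Host--Kra factors}, J. Funct. Anal. 284 (2023), arXiv:1909.11349.

\bibitem[GLi]{GLi} Y. Gutman and B. Liang, \emph{On the structure theory of cubespace fibrations}, J. Dynam. Differential Equations.

\bibitem[GMV20]{GMV} Y. Gutman, F. Manners and P. P. Varj\'u, \emph{The structure theory of nilspaces III: Inverse limit representations and topological dynamics}, Adv. Math. 365 (2020), arXiv:1605.08950.

\bibitem[HK05]{HK05} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

\bibitem[HKM10]{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. 224 (2010), 103--129.

\bibitem[Zie07]{Z07} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. 20 (2007), 53--97.

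\end{thebibliography}

\end{document}
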